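# An elementary proof of the Hamel–Henderson propagation bounds for the Fisher–KPP equation with non-local advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Hamel and Henderson on the equation $u_t+((K*u)u)_x=u_{xx}+u(1-u)$. It includes the lower bound at $2t-\frac32\log t$ and their explicit upper bound on the speed. The proof consists of three comparisons with subsolutions and two weighted integral estimates. It uses no heat kernel bound, no travelling wave and no earlier spreading theorem.

## 1. Introduction

Consider
$$u_t+\big((K*u)u\big)_x=u_{xx}+u(1-u),\qquad t>0,\ x\in\mathbb R. \tag{1}$$
The kernel $K$ is bounded, odd and monotone on $(0,\infty)$, and we set $J=2K(0^-)$. The initial datum $u_0$ is non-zero and compactly supported, with $0\le u_0\le1$. Solutions are classical for $t>0$, and $u(t,\cdot)\to u_0$ in $L^1$ as $t\to0$.

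**Theorem 1** (Hamel and Henderson [HH, Theorem 1.1 and Corollary 1.5]). *Let $K\in L^1(\mathbb R)$, let $u$ be a bounded solution of (1), and put $M=\|u\|_\infty$. Then $u>0$ for $t>0$, and the following hold.*

*(a) For each $c\in(0,2)$ there is $\delta>0$, depending only on $c$, $K$ and $M$, such that*
$$\liminf_{t\to\infty}\ \inf_{|x|<ct}u(t,x)\ge\delta .$$

*(b) If $K$ has compact support, then*
$$\liminf_{t\to\infty}\ \inf_{|x|<2t-\frac32\log t}u(t,x)>0 .$$

*(c) Suppose that $K=\overline K'$ with $\overline K\in W^{1,1}(\mathbb R)$. Put $A_0=\|\overline K\|_1M$, $A_1=\frac12\|K\|_1M$ and $A_2=|J|M$. Then $\sup_{|x|>ct}u(t,x)\to0$ for every $c>c^*$, where*
$$c^*=\min\left\{2+A_1,\ \ 2\sqrt{\Big(1+\frac{A_2}2\Big)\big(1+A_0^2\big)},\ \ \inf_{0<\varepsilon<1}2\sqrt{\Big(1+\frac{A_1^2}{4\varepsilon}\Big)\Big(1+\frac{A_0^2}{1-\varepsilon}\Big)}\right\}.$$

### Previous work

The proof in [HH] is the only proof of the full theorem that I know. Its key observation, which I keep, is that a Harnack inequality between points at the same time makes the drift small wherever $u$ is small. Bouin, Henderson and Ryzhik introduced such inequalities into front propagation [BHR1, BHR2].

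For the Keller–Segel kernel, Salako, Shen and Xue [SSX] later showed that the speed is exactly $2$ in a range of parameters. Their lower bound follows the argument of [HH].

For $K=0$, the delay $\frac32\log t$ is due to Bramson [B]. The short PDE proof of its lower bound [HNRR] first estimates $u$ near $2t+\sqrt t$ and then carries this estimate back with a travelling wave. The same route is taken in [BHR2] for non-local competition.

### What is new

The contribution is the proof, which replaces each substantial ingredient of [HH] by a direct calculation.

| Step | In [HH] | Here |
|---|---|---|
| Harnack inequality | Two-sided kernel bounds of Hill and of Aronson | The square of a moving translate of $u$, suitably damped, is a subsolution |
| (a) | An auxiliary nonlinear problem with truncated drift, and the Berestycki–Hamel–Nadin spreading theorem | One travelling Gaussian |
| (b) | A time-shifted Harnack inequality, a gradient Harnack inequality, and Gärtner's theorem on the logarithmic delay | One closed-form subsolution |
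| (c) | Fabes–Stroock iteration with Nash's inequality and duality, and Hill's kernel bound | Weighted $L^1$ and $L^2$ estimates, made pointwise by the same Harnack inequality |

Several ideas are borrowed. Without drift, Lemma 3 below is the case $p=2$ of [BHR2, Proposition 1.2]. Paying for a translation by raising to a power is the idea behind Wang's Harnack inequality [W] and its proof by coupling [ATW]. The subsolution in (b) modifies the profile $ze^{-z-z^2/4t}$ of [HNRR]. Exponentially weighted $L^2$ estimates go back to Davies [D], and such an estimate is the first step of the iteration in [HH].

Sections 2–4 contain the whole proof of Theorem 1. Section 5 is not needed for it. There I extend (b) to kernels without compact support, including the Keller–Segel kernel, and recover the other two theorems of [HH].

## 2. The Harnack inequality

Put $b=K*u$ and $a=1-u-b_x$. Then $Lu=0$, where $L$ is the linear operator
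$$Lw=w_t-w_{xx}+bw_x-aw .$$
The distributional derivative $K'$ is a finite measure, and $b_x=K'*u$. Hence $|a|,|b|\le B$ for a constant $B=B(K,M)$.

We use two textbook facts about linear parabolic equations [L].

* The weak and strong maximum principles give $u>0$ for $t>0$. The remark ending Section 4 checks directly that convergence to $u_0$ in $L^1$ suffices here.
* Interior estimates show that $u$, hence also $a$ and $b$, is uniformly Hölder continuous for $t\ge t_0>0$, and then that $u_t,u_x,u_{xx}$ are bounded there. This is used only to justify differentiation under the integral and integration by parts in Section 4.

The positive and negative parts of $K$ each have mass $\frac12\|K\|_1$, and those of $K'$ each have mass $|J|$. Since $0\le u\le M$,
$$|b|\le A_1,\qquad |b_x|\le A_2 . \tag{2}$$

We use the comparison principle in the following standard form. A subsolution has to be checked only where it exceeds $u$.

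**Lemma 2.** *Let $0<t_0<T$. Let $w$ be bounded and continuous on $[t_0,T]\times\mathbb R$, with $w\le u$ at time $t_0$. Suppose that, on the set $\{w>u\}$, the function $w$ is $C^{1,2}$ and $Lw\le0$. Then $w\le u$.*

*Proof.* The function $h=e^{(2B+3)t}(1+x^2)$ satisfies $Lh>0$. If $w>u$ somewhere, then $(w-u)/h$ attains a positive maximum $m$, at a time later than $t_0$. At that point $w-u-mh$ has a zero maximum, so $0\le L(w-u-mh)=Lw-mLh<0$. This is a contradiction. ∎

**Lemma 3.** *Let $C_0=4B^2+3B$. For $0<\tau<t$ and $x,y\in\mathbb R$,*
$$u(t,x+y)^2\le M\,e^{C_0\tau+y^2/\tau}\,u(t,x). \tag{3}$$

*Proof.* Put $t_0=t-\tau$, $\sigma=y/\tau$ and $v(s,x)=u\big(s,x+\sigma(s-t_0)\big)$. Then
$$v_s-v_{xx}=(\sigma-\tilde b)v_x+\tilde av,$$
where $\tilde a,\tilde b$ are the corresponding translates of $a,b$. Completing the square in $v_x$, we get
$$\begin{aligned}L(v^2)&=-2v_x^2+2(\sigma+b-\tilde b)vv_x+(2\tilde a-a)v^2\\&\le\Big(\tfrac12(|\sigma|+2B)^2+3B\Big)v^2\le(\sigma^2+C_0)v^2 .\end{aligned}$$
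So $w=M^{-1}e^{-(\sigma^2+C_0)(s-t_0)}v^2$ satisfies $Lw\le0$. At $s=t_0$ we have $w=u^2/M\le u$. By Lemma 2, $w\le u$ at $s=t$, which is (3). ∎

We need two consequences. Taking $y=-x$ gives the Gaussian lower bound
$$u(t,x)\ge M^{-1}e^{-C_0\tau}\,u(t,0)^2\,e^{-x^2/\tau},\qquad t>\tau. \tag{4}$$
Next, $|b|+|1-a|\le\mu*u$, where $\mu$ is the finite measure $|K|\,dy+|K'|+\delta_0$. Split this convolution at $|y|=R$ and apply (3), with $\tau=1$, to the inner part. For $t>1$ and every $R>0$ we obtain the pointwise bound
$$|b|+|1-a|\le C_1e^{R^2/2}\sqrt u+M\mu(\{|y|>R\}),\qquad C_1=C_1(K,M). \tag{5}$$

## 3. The lower bounds

### Proof of (a)

Choose $\eta>0$ with $4\eta+(c+\eta)^2/4\le1$. By (5) with $R$ large, there is $\delta=\delta(c,K,M)>0$ such that
$$|b|+|1-a|\le\eta\qquad\text{wherever } t>1\text{ and }u\le\delta .$$
Let $t_0=3/\eta$. For $T>t_0$ and $|\sigma|\le c$, define on $[t_0,T]\times\mathbb R$
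$$w(t,x)=\delta\exp\big(-\eta(T-t)-\eta(x-\sigma t)^2\big).$$
Where $w>u$ we have $u<\delta$. At such points, writing $p=2\eta(x-\sigma t)$,
$$\frac{Lw}{w}=3\eta+(\sigma-b)p-p^2-a\le 4\eta+\frac{(c+\eta)^2}4-1\le0 .$$

At the initial time,
$$w(t_0,x)\le\delta e^{-\eta(T-t_0)+\eta c^2t_0^2}\,e^{-\eta x^2/2}.$$
By (4) with $\tau=2/\eta$, this is at most $u(t_0,x)$ once $T$ is large, uniformly in $\sigma$. Lemma 2 now gives $u(T,\sigma T)\ge w(T,\sigma T)=\delta$ for all large $T$ and all $|\sigma|\le c$. ∎

### Proof of (b)

**The subsolution.** For $t\ge1$ let
$$X(t)=2t-\tfrac32\log t,\qquad z=x-X(t),\qquad f(z)=\frac{z^2}{1+z},\qquad \psi(t,z)=z+\frac{z(z-6)}{4t}.$$
Define $W(t,x)=f(z)e^{-\psi(t,z)}$ for $z>0$, and $W=0$ for $z\le0$. For $z>0$,
$$e^{\psi}(W_t-W_{xx}-W)=-f''+(2\psi_z-X')f'+\big(X'\psi_z-\psi_z^2-1-\psi_t+\psi_{zz}\big)f .$$
With $q=\psi_z-1=(z-3)/(2t)$, we have
$$X'\psi_z-\psi_z^2-1=-q^2-\frac{3(1+q)}{2t},\qquad-\psi_t=q^2-\frac9{4t^2},\qquad\psi_{zz}=\frac1{2t}.$$
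Therefore
$$e^{\psi}(W_t-W_{xx}-W)=-f''+\frac{(z-\frac32)f'-f}{t}-\frac{3z}{4t^2}f . \tag{6}$$

Since $f=z-1+(1+z)^{-1}$, we have
$$(z-1)_+\le f\le z,\qquad 0\le f'\le1,\qquad f''=2(1+z)^{-3}.$$
So the last two terms of (6) are non-positive. Moreover $|\psi_z|\le1+z$ and $\psi\ge z-\frac94$. Hence, for $z>0$,
$$W_t-W_{xx}-W\le-\frac{2e^{-\psi}}{(1+z)^3},\qquad W+|W_x|\le(1+z)^2e^{-\psi},\qquad W\le10e^{-z/2}. \tag{7}$$

**Comparison.** By (a), there is $s_0\ge8$ such that $\inf_{t\ge s_0}u(t,0)>0$. For $s\ge s_0$ and $t\ge1$ put $w(s+t,x)=\varepsilon W(t,x)$. We check the hypotheses of Lemma 2 for a small $\varepsilon>0$ that does not depend on $s$.

Write $Lw=(w_t-w_{xx}-w)+bw_x+(1-a)w$. By (7), $Lw\le0$ at every point where $z>0$ and
$$|b|+|1-a|\le2(1+z)^{-5}. \tag{8}$$
Since $\mu$ has compact support, (5) gives $|b|+|1-a|\le C\sqrt u$. Where $w>u$ we have $z>0$ and $u<10\varepsilon e^{-z/2}$. So (8) holds at all such points if $\varepsilon$ is small.

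At the initial time, $W(1,x)\le Ce^{-x^2/8}$. On the other hand, (4) with $\tau=8$ gives $u(s+1,x)\ge C^{-1}e^{-x^2/8}$ uniformly in $s\ge s_0$. After decreasing $\varepsilon$, Lemma 2 yields
$$u(s+t,x)\ge\varepsilon W(t,x)\qquad(s\ge s_0,\ t\ge1,\ x\in\mathbb R).$$

**Conclusion.** Take $z=2s_0$ and $s=T-t$. Then
$$u\big(T,X(t)+2s_0\big)\ge\varepsilon f(2s_0)e^{-2s_0-s_0^2}\qquad(1\le t\le T-s_0).$$
Since $X'\le2$, we have $X(T-s_0)+2s_0\ge X(T)$. So the points $X(t)+2s_0$ cover $[2+2s_0,X(T)]$. Part (a) handles the fixed interval $[0,2+2s_0]$. Finally, $u(t,-x)$ also solves (1), because $K$ is odd, and this gives the bound for $x<0$. ∎

## 4. The upper bound

For $\lambda>0$ and $x_0\in\mathbb R$, let
$$\zeta(x)=\frac1{\cosh\lambda(x-x_0)},\qquad\theta=\frac{\zeta'}\zeta=-\lambda\tanh\lambda(x-x_0).$$
Then $|\theta|\le\lambda$, $\theta'\le0$ and $\zeta''\le\lambda^2\zeta$.

**Reduction to integral estimates.** Suppose that, for $p=1$ or $p=2$,
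$$\|\zeta u(t)\|_p\le e^{rt}\|\zeta u_0\|_p\qquad\text{for all }t>0,\ x_0\in\mathbb R. \tag{9}$$
Lemma 3 with $\tau=1$ and the compact support of $u_0$ give, for $t>1$,
$$u(t,x_0)^2\le C\min_{|x-x_0|\le1}u(t,x)\le C'\|\zeta u(t)\|_p\le C''e^{rt-\lambda|x_0|}.$$
Thus $\sup_{|x|>ct}u(t,x)\to0$ for every $c>r/\lambda$. It remains to find admissible rates $r$.

**The $L^1$ estimate.** By (1) and (2),
$$\frac d{dt}\int\zeta u=\int\big(\zeta''+b\zeta'+(1-u)\zeta\big)u\le(1+\lambda^2+\lambda A_1)\int\zeta u . \tag{10}$$
With $\lambda=1$ this gives the speed $2+A_1$.

**The $L^2$ estimate.** Let $\phi=\zeta u$. Multiplying (1) by $\zeta^2u$ and integrating by parts,
$$\begin{aligned}\frac12\frac d{dt}\int\phi^2&=-\int(\phi_x+\theta\phi)(\phi_x-\theta\phi-b\phi)+\int(1-u)\phi^2\\&=\int\Big(-\phi_x^2+(1-u+\theta^2)\phi^2+\theta b\phi^2+b\phi\phi_x\Big).\end{aligned} \tag{11}$$
Write $b=V_x$, where $V=\overline K*u-M\int\overline K_+$ takes values in $[-A_0,0]$. Since $\theta'V\ge0$,
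$$\int\theta b\phi^2=-\int\theta'V\phi^2-2\int\theta V\phi\phi_x\le2\lambda A_0\int\phi|\phi_x| .$$
For the last term of (11), the bounds (2) give both
$$\int b\phi\phi_x=-\frac12\int b_x\phi^2\le\frac{A_2}2\int\phi^2\qquad\text{and}\qquad\int b\phi\phi_x\le A_1\int\phi|\phi_x| .$$
Now use $-\phi_x^2+2k\phi|\phi_x|\le k^2\phi^2$. We obtain (9), for $p=2$, with either of the rates
$$r=1+\frac{A_2}2+\lambda^2(1+A_0^2)$$
and
$$r=1+\lambda^2+\Big(\frac{A_1}2+\lambda A_0\Big)^2\le1+\frac{A_1^2}{4\varepsilon}+\lambda^2\Big(1+\frac{A_0^2}{1-\varepsilon}\Big)\qquad(0<\varepsilon<1).$$
Since $\min_{\lambda>0}(\alpha+\beta\lambda^2)/\lambda=2\sqrt{\alpha\beta}$, these rates give the second and third terms of $c^*$. This completes the proof of Theorem 1. ∎

*Remark.* Identity (11) does not use the sign of $u$, and it also holds for $\phi=\zeta\min(u,0)$. Because $b$ and $u$ are bounded, it then gives $\frac d{dt}\int\phi^2\le C\int\phi^2$. Also $\int\phi^2\to0$ as $t\to0$. This verifies that $u\ge0$, as used in Section 2.

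## 5. Complements

### 5.1. Kernels without compact support

**Proposition 4.** *Part (b) of Theorem 1 holds whenever $K(y)=O(|y|^{-13})$ at infinity.*

This includes the Keller–Segel kernel $-\chi\,\mathrm{sign}(y)\,e^{-|y|/\sqrt d}/(2d)$, which the logarithmic bound in [HH] does not cover. I have not optimised the exponent.

*Proof.* Compact support was used only to verify (8). We now have $\mu(\{|y|>R\})\le CR^{-12}$. Where $w>u$, we have $u<e^{-\ell}$ with $\ell=\frac z2+\log\frac1{10\varepsilon}$. Taking $R^2=\ell/2$ in (5) gives
$$|b|+|1-a|\le C_1e^{-\ell/4}+C\ell^{-6}.$$
This implies (8) for all $z>0$ once $\varepsilon$ is small. ∎

### 5.2. General drifts in $\mathbb R^n$

**Proposition 5.** *Let $u\not\equiv0$, with $0\le u\le M$, be a classical solution of $u_t+\nabla\cdot(bu)=\Delta u+u(1-u)$ in $(0,\infty)\times\mathbb R^n$. Suppose that, for all large $R$,*
$$(|b|+|\nabla\cdot b|)(t,x)\le C_R\sup_{B_{2R}(x)}u(t,\cdot)+\varepsilon_RM,\qquad\text{where }\lim_{R\to\infty}\varepsilon_R=0 .$$
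*Then (a) holds, with $\delta$ depending only on $c,n,M$ and the constants $C_R,\varepsilon_R$. If $\varepsilon_R=0$ for large $R$, then (b) holds with $\beta=(n+2)/2$ in place of $\frac32$.*

This contains [HH, Theorem 1.2], which is stated with the coefficient $n+\frac12\ge\beta$. The value $\beta$ is the one found by Gärtner [G] for $b=0$.

*Proof.* Put $a=1-u-\nabla\cdot b$. Lemmas 2 and 3 hold with the same proofs, with $2B+2n+1$ in place of $2B+3$. The hypothesis and Lemma 3 give $|b|+|1-a|\le C_R'\sqrt u+\varepsilon_RM$, which replaces (5).

In the proof of (a), replace $3\eta$ and $4\eta$ by $(2n+1)\eta$ and $(2n+2)\eta$, and choose $t_0\ge3/\eta$ with $u(t_0,0)>0$.

For (b), fix a unit vector $\omega$ and let $x'$ be the component of $x$ orthogonal to it. Define $W=f(z)e^{-\psi}$ as before, with
$$z=x\cdot\omega-2t+\beta\log t,\qquad\psi=z+\frac{z(z-4\beta)+|x'|^2}{4t}.$$
The calculation leading to (6) now gives
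$$e^\psi(W_t-\Delta W-W)=-f''+\frac{(z-\beta)f'-f}t-\frac{\beta z}{2t^2}f\le-f''.$$
Since $\sqrt W\le Ce^{-z/4-|x'|^2/(8t)}$ and $|\nabla\psi|\le C(1+z+|x'|/t)$, we also have
$$\sqrt W\,(W+|\nabla W|)\le Cf''e^{-\psi}.$$
So for small $\varepsilon$, the function $w(s+t,x)=\varepsilon W(t,x)$ again satisfies $Lw\le0$ wherever $w>u$. The rest of the proof is unchanged, and all constants are independent of $\omega$. ∎

### 5.3. Acceleration

The remaining theorem of [HH] also follows from integral estimates alone. Here $K$ need not be integrable, so we take $u\in C([0,\infty);L^1)$. This makes $K*u$ meaningful, and the solution constructed in [HH] lies in this class.

**Theorem 6** ([HH, Theorem 1.7]). *Let $K$ be bounded and odd, and non-negative and non-increasing on $(0,\infty)$, with limit $K_\infty$ at $+\infty$. Let $u\in C([0,\infty);L^1)$ be a bounded solution of (1), and put $P(t)=\int u(t,x)\,dx$.*

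*(i) With $r=K_\infty/(1+|J|)$, we have $\dfrac{P(0)}{2+2|J|}\,e^{rt}\le P(t)\le P(0)e^t$.*

*(ii) If $K\in L^p$ with $1\le p<\infty$, then $P(t)\le C(1+t^p)$, where $C=C(u_0,K,p)$.*

*(iii) Suppose that on $(0,\infty)$ the kernel is $C^1$ and convex, with $K(x)\ge A(1+x)^{-\alpha}$ for some $A>0$ and $\alpha\in(0,1)$. Then $P(t)\ge c(1+t)^{1/\alpha}$, where $c=c(u_0,K)>0$.*

*Proof.* Put $j=|J|$. Then $K'=j\delta_0-\nu$, where $\nu\ge0$ is an even measure of mass $j-2K_\infty$. So $b_x=ju-\nu*u$ is bounded, and $b$ is bounded on bounded time intervals.

Let $H\in C^2$ be convex with $H(0)=0$, and put $g(u)=uH'(u)-H(u)$. Then
$$H(u)_t-H(u)_{xx}+(bH(u))_x=-H''(u)u_x^2+H'(u)u(1-u)-b_xg(u).$$
Integrating against cutoffs $\chi(x/R)$ and letting $R\to\infty$ gives, in the sense of distributions,
$$\frac d{dt}\int H(u)\le\int\big(H'(u)u(1-u)-b_xg(u)\big), \tag{12}$$
with equality when $H(u)=u$.

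For $H=(-u)_+^3$, the right side is at most $C\int H(u)$, so $u\ge0$. For $H=(u-1)_+^3$, the function $g$ is non-negative and non-decreasing, so
$$\int b_xg(u)=2K_\infty\int ug(u)+\frac12\iint\big(u(x)-u(x-y)\big)\big(g(u(x))-g(u(x-y))\big)\,dx\,\nu(dy)\ge0 .$$
Hence $u\le1$. With $Q=\int u^2$, we get $P'=P-Q\in[0,P]$. This gives the upper bound in (i).

*Lower bounds.* We have $\nu*u\le j-2\kappa$ with $\kappa=K_\infty$. In case (iii) we may take $\kappa=K(P/2)$ instead. Indeed, $\nu$ then has a density that is non-increasing in $|y|$. Since $0\le u\le1$ and $\int u=P$, it follows, as in [HH], that
$$\nu*u\le\nu([-P/2,P/2])=j-2K(P/2).$$
In both cases $b_x\ge2\kappa-j(1-u)$ and $2\kappa\le j$. So (12) with $H=u^2$ gives
$$Q'\le(2+j)P'-2\kappa Q\le(2+2j)P'-2\kappa P .$$
Thus $S=(2+2j)P-Q$ satisfies
$$P\le S\le(2+2j)P,\qquad S'\ge2\kappa P .$$
For $\kappa=K_\infty$ this gives $S'\ge rS$, which proves (i). For $\kappa=K(P/2)$, using $P\ge P(0)$, it gives $S'\ge cS^{1-\alpha}$, which proves (iii).

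*Proof of (ii).* Fix $t$. By Hölder's inequality, $|b|\le D:=\|K\|_pP(t)^{1-1/p}$ up to time $t$. Estimate (10), with $\lambda=1$ and $D$ in place of $A_1$, together with $u\le1$, gives
$$\int\frac{u(t,x)}{\cosh(x-x_0)}\,dx\le\min\big\{\pi,\ Ce^{(2+D)t-|x_0|}\big\}.$$
Integrating in $x_0$, we obtain
$$P(t)\le C+4t+2t\|K\|_pP(t)^{1-1/p}.$$
This is (ii) when $p=1$. For $p>1$, apply Young's inequality. ∎

## References

[ATW] M. Arnaudon, A. Thalmaier, F.-Y. Wang, *Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below*, Bull. Sci. Math. 130 (2006).

[B] M. Bramson, *Convergence of solutions of the Kolmogorov equation to travelling waves*, Mem. Amer. Math. Soc. 44 (1983).

[BHR1] E. Bouin, C. Henderson, L. Ryzhik, *The Bramson logarithmic delay in the cane toads equations*, arXiv:1610.03285.

[BHR2] E. Bouin, C. Henderson, L. Ryzhik, *The Bramson delay in the non-local Fisher-KPP equation*, arXiv:1710.03628.

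[D] E. B. Davies, *Explicit constants for Gaussian upper bounds on heat kernels*, Amer. J. Math. 109 (1987).

[G] J. Gärtner, *Location of wave fronts for the multidimensional KPP equation and Brownian first exit densities*, Math. Nachr. 105 (1982), 317–351.

[HH] F. Hamel, C. Henderson, *Propagation in a Fisher-KPP equation with non-local advection*, J. Funct. Anal. 278 (2020), 108426; arXiv:1709.00923.

[HNRR] F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, *A short proof of the logarithmic Bramson correction in Fisher-KPP equations*, Netw. Heterog. Media 8 (2013).

[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[SSX] R. B. Salako, W. Shen, S. Xue, *Can chemotaxis speed up or slow down the spatial spreading in parabolic-elliptic Keller-Segel systems with logistic source?*, arXiv:1901.00045.

[W] F.-Y. Wang, *Logarithmic Sobolev inequalities on noncompact Riemannian manifolds*, Probab. Theory Related Fields 109 (1997).
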